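\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\concept}[1]{\textbf{#1}}
\newcommand{\E}{\operatorname{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Tight Trade-offs for Path-Independent Load Balancing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how to assign jobs of arbitrary known sizes to identical machines that fail and recover, when the assignment may depend only on which machines are up. Aspnes, Yang and Yin kept the makespan within any fixed factor $c>3$ of optimal while moving, in expectation, a constant times the ideal number of jobs. We prove that a constant reassignment ratio is possible if and only if $c\ge2$. At $c=2$ we obtain ratio $18$. For every fixed $c\in(1,2)$, the best ratio on $m$ machines is $\Theta(\log m)$. As $c\to\infty$, the best ratio is $2+e^{-(1+o(1))c^2}$. The makespan bounds hold with certainty in every state, and the lower bounds apply to all randomized path-independent algorithms with such a guarantee.
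\end{abstract}

\section{Introduction}

Let $J$ be a set of $n$ jobs with positive \concept{sizes} $p_j$ and total size $P$, and let $M$ be a set of $m\ge2$ identical machines. The \concept{load} of a machine is the total size of its jobs, and the \concept{makespan} is the largest load. We write $\OPT_k$ for the least makespan possible on $k$ machines.

Aspnes, Yang and Yin~\cite{AYY}, motivated by route selection in BGP, asked how to balance load when only a changing nonempty set $S\subseteq M$, the \concept{state}, is available. A \concept{path-independent} algorithm $A$ draws its random bits once and thereby fixes an assignment $A_S:J\to S$ for every state. A transition from $S$ to $T$ costs $r_A(S,T)=|\{j:A_S(j)\ne A_T(j)\}|$. This is compared with the ideal cost
\[
r^*(S,T)=n\left(1-\frac{|S\cap T|}{\max(|S|,|T|)}\right).
\]
The algorithm has \concept{makespan factor} $c$ if $A_S$ has makespan at most $c\cdot\OPT_{|S|}$ for every $S$ and every outcome of the random bits. It has \concept{reassignment ratio} $R$ if $\E[r_A(S,T)]\le R\cdot r^*(S,T)$ for all $S$ and $T$.

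The main theorem of~\cite{AYY} gives, for each $\alpha\in(0,1)$, an algorithm \emph{BinHash} with factor $1+2/\alpha$ and ratio $2+8(2-\alpha)/(\alpha(1-\alpha))$. The first number always exceeds $3$ and the second always exceeds $48$. We ask for the best trade-off between them. Let $R(c,m)$ be the infimum of those $R$ for which every set of jobs admits an algorithm on $m$ machines with factor $c$ and ratio $R$. Let $R(c)=\sup_m R(c,m)$.

\subsection{Our results}

\begin{itemize}
\item \textbf{The best makespan factor compatible with a constant ratio is exactly $2$.} A polynomial-time algorithm has factor $2$ and ratio $18$ (Theorem~\ref{thm-two}), which improves both guarantees of BinHash. For $c<2$, we have $R(c,m)\ge\frac14\log_2m$ (Theorem~\ref{thm-log}).

\item \textbf{For every fixed $1<c<2$, $R(c,m)=\Theta(\log m)$.} More precisely, for $0<\eps<1$,
\[
\Omega\bigl(\log m+\min\{m,2^{\Omega(1/\eps)}\}\bigr)\;\le\;R(1+\eps,m)\;\le\;2\ln m+(2/\eps)^{O(1/\eps)}
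\]
(Theorems~\ref{thm-log}, \ref{thm-exp} and~\ref{thm-scheme}). The exponents in the two $\eps$-terms differ by a logarithmic factor, which we do not close.

\item \textbf{As $c\to\infty$, $R(c)=2+e^{-(1+o(1))c^2}$} (Theorems~\ref{thm-upper} and~\ref{thm-lower}). Thus the ratio $2$, which random preferences achieve without any constant makespan factor~\cite{AYY}, is approached very quickly but is never attained.
\end{itemize}

\subsection{Related work}

We know of no earlier improvement on BinHash for jobs of arbitrary sizes. For equal sizes, the closest work is consistent hashing with bounded loads. With $k$ machines of capacity $\lceil cn/k\rceil$, Mirrokni, Thorup and Zadimoghaddam~\cite{MTZ} handle a machine update with $n/k$ expected moves times an overhead. The overhead is $O((c-1)^{-2})$ for $c\le2$ and $1+O((\log c)/c)$ for $c\ge2$. Aamand, Knudsen and Thorup~\cite{AKT} reduce the former to $O(1/(c-1))$, and further for large capacities. Our overhead for large $c$ is $1+e^{-(1+o(1))c^2}$, with arbitrary sizes. Their schemes also support job updates and fast lookups, which we do not consider. Bender et al.~\cite{BKSS} study history-independent balancing of a changing set of equal jobs.

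With one job per machine, the problem is memoryless worker--task assignment. Berger et al.~\cite{BKPTW} showed that greedy assignment by random preferences has logarithmic expected cost, and Lemma~\ref{lem-hash} uses their argument. Kuszmaul~\cite{Kus} proved a nearly logarithmic lower bound. The fact that this cost is unbounded is therefore his; we include a short proof of the form we need. That no ratio below $2$ is possible follows from the optimality of MinHash for correlated sampling~\cite{BGHKRS}. Lemma~\ref{lem-conflict} is a stability version of that fact.

Our scheme for factor $1+\eps$ follows Sanders, Sivadasan and Skutella~\cite{SSS} in repairing a schedule on a bounded number of machines. It uses the parity rule for merging jobs of Berndt et al.~\cite{BDJR}, and the Steinitz lemma in the manner of Eisenbrand and Weismantel~\cite{EW}. The same dependence on $\eps$ was recently obtained for the running time of offline schemes~\cite{EPTAS}. For job arrivals, a migration factor of $2^{\Omega(1/\eps)}$ was recently shown to be necessary~\cite{Mig}. Theorem~\ref{thm-exp} is the counterpart for a machine failure, and rests on a doubling recurrence like that of~\cite{BJL}.

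\section{Measuring performance}

The function $R(c,m)$ is nonincreasing in $c$ and nondecreasing in $m$. For $c\ge1$ it lies between $1$ and $m$: disjoint states force every job to move, and distinct states have $r^*\ge n/m$. We write $T+v$ and $T-v$ for the addition and removal of a machine.

\subsection{One machine at a time}

\begin{lemma}\label{lem-step}
Let $\rho\ge1$. If $\E[r_A(T,T+v)]\le\rho n/|T|$ for every state $T$ and every $v\notin T$, then $A$ has ratio $2\rho$.
\end{lemma}
\begin{proof}
Let $|S|\ge|T|$, $x=|S\setminus T|/|S|$ and $y=|T\setminus S|/|S|$. Then $y\le x$ and $r^*(S,T)=xn$. The claim is trivial if $x\ge1/2$. Otherwise grow each state to $S\cup T$, one machine at a time. The expected cost is at most $\rho n\,(y+x/(1-x+y))$. This is convex in $y$, and is at most $2\rho xn$ at both $y=0$ and $y=x$.
\end{proof}

\subsection{Impossibility of a constant ratio below factor 2}

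\begin{theorem}\label{thm-log}
If $1\le c<2$, then $R(c,m)\ge\frac14\log_2m$.
\end{theorem}
\begin{proof}
Take $n=2^t$ unit jobs, where $2n\le m<4n$. In a state of size $n$ the assignment must be a bijection. Let $f(d)$ be the expected cost between a uniformly random pair $S,T$ of such states with $|S\setminus T|=d$.

Draw an arc from $A_S(j)$ to $A_T(j)$ for each job $j$. Apart from cycles, these arcs form $d$ disjoint paths from $S\setminus T$ to $T\setminus S$. For even $d$, let $Z$ consist of $S\cap T$ and independent random halves of $S\setminus T$ and $T\setminus S$. With probability $1/4$, both ends of a given path lie outside $Z$. The path then has more jobs than available machines, so $A_Z$ sends one of its jobs off the path. That job contributes $2$ to $r_A(S,Z)+r_A(Z,T)$ and only $1$ to $r_A(S,T)$.

Hence $2f(d/2)\ge f(d)+d/4$, so halving $d$ raises $f(d)/d$ by at least $1/4$. Since $f(n)=n$, we get $f(1)\ge1+t/4\ge\frac14\log_2m$. Pairs with $d=1$ have $r^*=1$.
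\end{proof}

Unequal sizes create a second obstacle, which grows as the factor approaches $1$.

\begin{theorem}\label{thm-exp}
Let $d\ge1$ be an integer. If $0\le\eps\le10^{-6}/d$ and $m\ge3400\cdot2^d$, then $R(1+\eps,m)\ge2^d$.
\end{theorem}

Appendix~\ref{app-exp} contains the proof.

\section{Algorithms based on binning and hashing}

Like BinHash, the algorithms of this section group the jobs into bins and give each bin its own machine. We build the bins by starting from the largest number of machines and repairing the partition each time that number drops.

A \concept{chain} consists of partitions $\cB_m,\dots,\cB_1$ of $J$, possibly random. Here $\cB_k$ has a prescribed number $b_k\le k$ of named bins, some of which may be empty. Its bins are those of $\cB_{k+1}$, except that one of them may have been \concept{closed}. A job is \concept{shifted at step $k$} if it lies in different bins in $\cB_{k+1}$ and $\cB_k$.

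\begin{lemma}\label{lem-hash}
Every chain yields a path-independent algorithm $A$ that places the bins of $\cB_{|S|}$ on distinct machines of $S$. For $|T|=k$, $v\notin T$ and $b=b_{k+1}$, every job $j$ satisfies
\[
\Pr[A_T(j)\ne A_{T+v}(j)]\le\Pr[j\text{ is shifted at step }k]+\frac1b\left(1+\ln\frac{k+1}{k+2-b}\right).
\]
\end{lemma}
\begin{proof}
Label the bins of $\cB_m$ by $1,\dots,b_m$ uniformly at random. When a bin is closed, the bin with the highest label takes over its label, unless the two coincide. Given the chain, the labeling of each $\cB_k$ is then uniform. Give each label an independent random ordering of $M$. In state $S$, the labels $1,2,\dots$ in turn take their first free machine of $S$.

Compare the runs on $T$ and $T+v$. Just before label $i\le k$ chooses, the second run has the free machines of the first and one extra machine. This holds by induction: either the label makes the same choice in both runs, or it takes the extra machine in the second run, and its choice in the first becomes the new extra machine. So label $i$ changes machine with probability $1/(k+2-i)$.

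The bin of $j$ in $\cB_{k+1}$ has a uniform label $i\le b$. If $j$ is not shifted and $i<b$, then $j$ has the same label in $\cB_k$. An unshifted job therefore moves with probability at most $\frac1b\bigl(1+\sum_{i<b}1/(k+2-i)\bigr)$, which gives the bound.
\end{proof}

\subsection{Makespan factor 2}

\begin{lemma}\label{lem-two}
There is a chain with $b_k=\lceil0.9k\rceil$ in which all loads in $\cB_k$ are at most $2\,\OPT_k$, and each job is shifted at step $k$ with probability at most $5/(k+1)$.
\end{lemma}
\begin{proof}
Sort the jobs so that $p_1\ge p_2\ge\cdots$, with $p_j=0$ for $j>n$. Put
\[
L_k=\max\{p_1,\,2p_{k+1},\,P/k\}.
\]
Then $L_{k+1}\le L_k\le\OPT_k$. We keep the loads in $\cB_k$ at most $2L_k$. While building $\cB_k$, call a job big if its size exceeds $L_k/2$. There are at most $k$ big jobs, and any two fit in an empty bin. Any other job fits in the currently lightest bin, whose load is at most $P/b_k\le\frac{10}9L_k$. These two facts let us build $\cB_m$.

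If $b_k=b_{k+1}$, let $\cB_k=\cB_{k+1}$. Otherwise, consider the bins of $\cB_{k+1}$ with at most one big job. There are at least $b_{k+1}-k/2\ge0.4k+0.9>1$ of them. Choose two uniformly at random and empty them. Close one, put the big jobs of both in the other, and add their remaining jobs one by one to the lightest bin. A job can be shifted only if its bin is chosen, which has probability at most $2/(0.4k+0.9)\le5/(k+1)$.
\end{proof}

\begin{theorem}\label{thm-two}
There is a polynomial-time path-independent algorithm with makespan factor $2$ and reassignment ratio $18$. When a machine joins a state of size $k$, each job moves with probability at most $9/k$.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem-hash} to the chain of Lemma~\ref{lem-two}. We have $b\ge0.9(k+1)$ and $k+2-b\ge0.1(k+1)$, and $5+(1+\ln10)/0.9<9$. Lemma~\ref{lem-step} gives the ratio.
\end{proof}

\subsection{Makespan factor $1+\eps$}

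To approach the optimal makespan we must repack more than two bins per step. We bound their number by measuring loads in floating-point arithmetic.

Let $0<\eps<1$ and $q=2\lceil10/\eps\rceil$. Let $G=\{a2^s:a,s\in\mathbb Z,\ q\le a<2q\}$, and call $s$ the exponent of $a2^s$. For $x>0$, let $\overline x$ be the least element of $G$ that is at least $x$, so that $\overline x\le(1+1/q)x$. Put $x\oplus y=\overline{x+y}$. The \concept{weight} $w(C)$ of a set $C$ of jobs is the least value obtained by combining the numbers $\overline{p_j}$, $j\in C$, with $\oplus$ along a binary tree. We set $w(\emptyset)=0$ and write $p(C)$ for the total size of $C$. Removing a job never increases the weight.

\begin{lemma}\label{lem-float}
$p(C)\le w(C)\le(1+18/q)\,p(C)$.
\end{lemma}
\begin{proof}
The first inequality is clear. The rounded sizes have sum $X\le(1+1/q)p(C)$. Two values $a2^s$ and $a'2^s$ with $a\equiv a'\pmod2$ have their exact sum in $G$. Merge such pairs until at most two values of each exponent remain, and then add these values in increasing order.

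By induction on $s$, the running value is at most $4q2^s$ before the values of exponent $s$ are added. It is at most $6q2^s$ after the first of them and at most $8q2^s$ after the second, since both bounds lie in $G$. Each of these two additions therefore errs by at most $2^{s+2}$. If $s^*$ is the largest exponent, the total error is at most $2^{s^*+4}\le16X/q$. Finally, $(1+1/q)(1+16/q)\le1+18/q$.
\end{proof}

We use the Steinitz lemma~\cite{GS}: for any norm on $\mathbb R^D$, finitely many vectors of norm at most $1$ with sum zero can be ordered so that every partial sum has norm at most $D$.

\begin{lemma}\label{lem-exchange}
Suppose that jobs of size at least $W/q$ are packed in $k+1$ bins of weight at most $W$, and that they could be packed in $k$ such bins. Then for some $t\le q^{O(q)}$, the contents of some $t$ of the given bins can be packed in $t-1$ bins of weight at most $W$.
\end{lemma}
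\begin{proof}
In both packings, fix a tree attaining the weight of each nonempty bin. All node values lie in $V=G\cap[W/q,W]$. Use unit vectors $e_x$ for $x\in V$ and one more unit vector $e_*$, so that the dimension is $D=O(q\log q)$. Record an addition $z=x\oplus y$ as $e_x+e_y-e_z$, a root of value $z$ as $e_z+e_*$, and an empty bin as $e_*$. The records of a bin $C$ sum to $e_*+\sum_{j\in C}e_{\overline{p_j}}$.

The records of the given packing and the negated records of the other packing together sum to $e_*$. Choose a minimal subcollection $U$ with sum $e_*$. No nonempty part of $U$ sums to zero. Order $U$ and the additional vector $-e_*$ so that all partial sums have $\ell_1$-norm at most $3D$. The proper prefixes have distinct sums. Otherwise the collection would split into two nonempty parts with sum zero, one of which lies in $U$. Counting integer points gives $|U|\le2^D\binom{4D}D\le32^D=q^{O(q)}$.

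Let $t$ be the number of given bins with a record in $U$, so $1\le t\le|U|$, and let $C$ be the set of their jobs. From the records of these bins, delete those in $U$. Then add the records of the other packing whose negatives are in $U$. The resulting collection sums to $(t-1)e_*+\sum_{j\in C}e_{\overline{p_j}}$. Thus each value is supplied, by jobs and results of additions, exactly as often as it is demanded, by operands and roots. Perform the additions in increasing order of result. Operands are smaller than their result, so they are available when needed. This assembles $C$ into at most $t-1$ trees with root values in $V$.
\end{proof}

\begin{theorem}\label{thm-scheme}
For $0<\eps<1$, we have $R(1+\eps,m)\le2\ln m+(2/\eps)^{O(1/\eps)}$.
\end{theorem}
\begin{proof}
We construct $\cB_k$ for all $k\ge1$, with $b_k=k$. For $k\ge n$ each job has its own bin, and only empty bins are closed. For $k\le n$, put $W_k=(1+18/q)\OPT_k$ and call a job large at $k$ if its size exceeds $W_k/q$. We maintain three properties of every bin of $\cB_k$, all of which hold at $k=n$:
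\begin{enumerate}
\item its large jobs have weight at most $W_k$;
\item its load is at most $(1+1/q)W_k$, and hence at most $(1+\eps)\OPT_k$;
\item it contains at most $qn/k+1$ jobs.
\end{enumerate}

Let $k<n$. Jobs large at $k$ are also large at $k+1$, so $\cB_{k+1}$ packs them with weights at most $W_k$. By Lemma~\ref{lem-float}, so does an optimal schedule on $k$ machines. Empty the $t$ bins supplied by Lemma~\ref{lem-exchange}, close one, and repack their large jobs in the others. Each of these receives fewer than $q$ jobs.

Reinsert the remaining jobs one at a time. Since $P\le k\,\OPT_k$, at least $k-k/(1+18/q)\ge k/q$ bins have load at most $W_k$. One of these has at most $qn/k$ jobs, and we use that bin. All three properties are preserved.

At most $t(q+1)n/k$ jobs are shifted. By Lemma~\ref{lem-hash}, the hypothesis of Lemma~\ref{lem-step} holds with $\rho=1+\ln m+q^{O(q)}$.
\end{proof}

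\section{Preference-based algorithms}

In a \concept{preference-based} algorithm, each job takes the first available machine on its own list. If the distribution of the lists is symmetric in the machines, the ratio is at most $2$~\cite{AYY}. We correlate the lists so that overload is very rare, and use Theorem~\ref{thm-two} when it does occur. We then show that any algorithm with ratio near $2$ behaves almost as if it had preference lists, which yields a matching lower bound. Throughout this section, $c$ is larger than a suitable absolute constant.

\subsection{Correlated preferences}

Scale the largest job size to $1$. If $P\le c$, every assignment has factor $c$ and random lists suffice. So assume $P>c$, and put
\[
\beta=(c-5)/P,\qquad\gamma=c^{-1/2},\qquad\Lambda_k=\max\{1,P/k\}\le\OPT_k.
\]
The next lemma is a weighted form of dependent rounding~\cite{Sri}.

\begin{lemma}\label{lem-bundle}
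There is a random set $F\subseteq J$, called a \concept{bundle}, such that always $p(F)\le c-4$, each job belongs to $F$ with probability $\beta$, and $\Pr[F\cap I=\emptyset]\le(1-\beta)^{|I|}$ for all $I\subseteq J$.
\end{lemma}
\begin{proof}
Start with $x_j=\beta$ for all $j$. While two coordinates $x_i,x_j$ are fractional, consider the line through them in direction $(1/p_i,-1/p_j)$. Move to one of the two points where it leaves $[0,1]^2$, with mean displacement zero. This preserves $\sum_jp_jx_j=c-5$. The product $\prod_{j\in I}(1-x_j)$ is concave along the line, so its expectation does not increase. Round the last fractional coordinate, if any, without bias, and let $F=\{j:x_j=1\}$.
\end{proof}

The algorithm has two stages.
\begin{enumerate}
\item \emph{Preference stage.} Independently, each machine is a \concept{reserve} with probability $\gamma$ and otherwise draws a bundle. Job $j$ lists first the machines whose bundles contain it, then the reserves, and then the rest. Each of these classes is put in random order, independently for each job. Let $h_S(j)$ be the first machine of $S$ on this list, and let $\ell_S(u)$ be the load of $u$ under $h_S$.
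\item \emph{Diversion stage.} Draw one uniform $\theta\in[c-3,c-2]$ and an independent copy $A'$ of the algorithm of Theorem~\ref{thm-two} for all of $J$. If $\ell_S(h_S(j))>\theta\Lambda_{|S|}$, job $j$ is \concept{diverted} to $A'_S(j)$. Otherwise it goes to $h_S(j)$.
\end{enumerate}
Every load is at most $\theta\Lambda_{|S|}+2\,\OPT_{|S|}\le c\cdot\OPT_{|S|}$. The reason for the exponent $c^2$ can be seen with $|S|$ unit jobs. A job misses every bundle with probability about $e^{-c}$, and overloading a reserve takes about $c$ such jobs.

\begin{lemma}\label{lem-tail}
Fix a job $j$ and a state $T$ of size $k$. Condition on the set of reserves in $T$, and suppose that their number $b$ lies in $[\gamma k/2,2\gamma k]$. Let $\ell=\ell_T(h_T(j))$, $a=(c-4)\Lambda_k$ and $\lambda=P/k$. Then $\ell>a$ only if $h_T(j)$ is a reserve, and
\[
\E\left[\frac\ell a\,\mathbf 1_{\ell>a}\right]\le\frac\lambda{\Lambda_k}\,\xi,\qquad\text{where }\xi=e^{-(1-2\gamma)(c-5)^2}.
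\]
\end{lemma}
\begin{proof}
Since $b\ge1$, a machine that is not a reserve gets only jobs from its bundle. This proves the first claim.

Put $\kappa=(1-2\gamma)(c-5)$ and $\pi=e^{-\kappa/\lambda}/b$. Fix a reserve $u$, and let $Y_i$ indicate that $h_T(i)=u$. By Lemma~\ref{lem-bundle}, every $I\subseteq J$ satisfies
\[
\E\prod_{i\in I}Y_i\le\bigl((1-\beta)^{k-b}/b\bigr)^{|I|}\le\pi^{|I|}.
\]
Let $z=a/(\pi P)$. Since $(c-4)\gamma/2\ge e^2$, we have $z\ge e^2(\Lambda_k/\lambda)e^{\kappa/\lambda}$. Using $z^{p_i}\le1+p_iz$ and expanding the product gives
\[
\E\bigl[Y_jz^{\ell_T(u)}\bigr]\le z\,\E\Bigl[Y_j\prod_{i\ne j}(1+p_izY_i)\Bigr]\le z\pi e^{z\pi P}=z\pi e^a.
\]
When $\ell>a$, we have $\ell/a\le z^{\ell-a}$. Sum over the reserves and use $b\pi\le1$ and $a\ge2$. The expectation in the lemma is then at most
\[
z^{1-a}e^a\le(z/e^2)^{1-a}\le(\lambda/\Lambda_k)\,e^{-\kappa(a-1)/\lambda}.
\]
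Finally, $a-1\ge(c-5)\Lambda_k\ge(c-5)\lambda$.
\end{proof}

\begin{theorem}\label{thm-upper}
$R(c)\le2+4c^2\xi=2+e^{-(1+o(1))c^2}$.
\end{theorem}
\begin{proof}
Fix a job $j$, a state $T$ of size $k$, and $S=T+v$. By Lemma~\ref{lem-step}, it suffices to show that $j$ moves with probability at most $(1+2c^2\xi)/k$.

By symmetry, $h_S(j)\ne h_T(j)$ has probability $1/(k+1)$. If $k+1\le c-3$, no job is diverted in either state and we are done. Otherwise, the Chernoff bounds show that the number $b$ of reserves in $T$ falls outside $[\gamma k/2,2\gamma k]$ with probability at most $2e^{-\gamma k/8}\le1/(k(k+1))$. These two events together have probability at most $1/k$.

It remains to bound the probability that $b$ is in range, $h_S(j)=h_T(j)$, and $j$ moves. Condition on the reserves and bundles of $T$ and on the map $h_T$. Write $u=h_T(j)$ and use the notation of Lemma~\ref{lem-tail}. The job must be diverted in at least one state. We have $\ell_S(u)\le\ell$ and $\frac k{k+1}\Lambda_k\le\Lambda_{k+1}\le\Lambda_k$. Since $k+1>c-3$, diversion requires $\ell>a$, and so $u$ is a reserve. There are three cases.
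\begin{itemize}
\item The job is diverted in both states. It must then move under $A'$, which has probability at most $9/k$.
\item It is diverted only in $S$. Then $\ell/\Lambda_k\le\theta<(1+1/k)\ell/\Lambda_k$, which has probability at most $(c/k)(\ell/a)$.
\item It is diverted only in $T$. Then $\ell_S(u)/\Lambda_k\le\theta<\ell/\Lambda_k$, which has probability at most $\E[\ell-\ell_S(u)]/\Lambda_k$. A job on $u$ prefers $v$ only if it is in the bundle of $v$, or if $v$ is a reserve that it ranks above the other $b$ reserves. So this case has probability at most $c(\beta+1/b)(\ell/a)$.
\end{itemize}
Now apply Lemma~\ref{lem-tail}. As $\beta\lambda\le c/k$ and $\Lambda_k=\max\{1,\lambda\}$, the three cases contribute at most
\[
\left(\frac{9+c}k+c\beta+\frac{2c}{\gamma k}\right)\frac\lambda{\Lambda_k}\,\xi\le\frac{2c^2\xi}k.\qedhere
\]
\end{proof}

\subsection{A matching lower bound}

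Put
\[
g=\lfloor c\rfloor+1,\qquad K=\lceil\sqrt g\rceil,\qquad s=g^3,\qquad N=Ks,\qquad t=gK.
\]
Let $k$ be a multiple of $s$. Take $k$ unit jobs and $m=Kk$ machines, and let $A$ be any path-independent algorithm with factor $c$ and ratio $2+\delta$. We use only states of size $k$. In such a state no machine holds $g$ jobs.

Job $j$ has a \concept{conflict} on $S,T$ if $A_S(j)$ and $A_T(j)$ are distinct and both lie in $S\cap T$. A preference-based algorithm has no conflicts, and we first show that $A$ has few. Let $\eta=2\delta+4/(k+1)$.

\begin{lemma}\label{lem-conflict}
For a uniformly random pair $S,T$ with any prescribed value of $|S\setminus T|$, the expected number of jobs with a conflict is at most $\eta k$.
\end{lemma}
\begin{proof}
Fix a set $W$ of $k+1$ machines and a job $j$. The map $f(v)=A_{W-v}(j)$ on $W$ has no fixed point. Let $z$ be its number of $2$-cycles, and let $X_j$ count the pairs $\{v,w\}$ for which $j$ has a conflict on $W-v,W-w$. The other pairs with $f(v)\ne f(w)$ are exactly the $k+1-z$ pairs of the form $\{v,f(v)\}$. Two points in different $2$-cycles give a conflict, so $X_j\ge4\binom z2\ge2(z-1)$. Hence $j$ moves on at least $k+X_j/2$ pairs. Each pair has $r^*=1$, so
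\[
k^2+\frac12\sum_j\E X_j\le(2+\delta)\binom{k+1}2.
\]
This rearranges to $\sum_j\E X_j\le\eta\binom{k+1}2$. A random pair with $|S\setminus T|=1$ thus has at most $\eta$ conflicts in expectation, and in particular $\eta\ge0$.

In general, pass from $S$ to $T$ by exchanging the machines of $S\setminus T$ for those of $T\setminus S$, both in random order. There are at most $k$ steps, and each is a uniformly random pair of the kind just treated. Suppose that $j$ starts at $u\in S\cap T$ and has no conflict at any step. If a step keeps its current machine, it can only stay there or move to the machine just added. By induction it remains in $\{u\}\cup(T\setminus S)$, so it has no conflict on $S,T$.
\end{proof}

Partition the machines uniformly at random into $N$ numbered \concept{blocks} of size $k/s$. A \concept{block state} is a union of $s$ blocks. For a set $I$ of fewer than $t$ blocks, let $\cF(I)$ consist of the block states that avoid $I$ and contain the $s-3$ lowest-numbered blocks outside $I$. Let $\cF$ be the union of these families, so that
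\[
|\cF|\le N^{t+3}=e^{o(g^2)}.
\]
A job is \concept{good} if it has no conflict on any two members of $\cF$.

\begin{lemma}\label{lem-list}
Every good job $j$ has a list $u_1,\dots,u_t$ of machines in distinct blocks with the following property. If $u_i$ is the first listed machine in a block state $S$, then either $A_S(j)=u_i$, or $j$ has a conflict on $S$ and some member of $\cF$.
\end{lemma}
\begin{proof}
Call a machine a winner of a family of states if it lies in some member and $j$ uses it in every member that contains it. We claim that each $\cF(I)$ has a winner. Admit the blocks outside $I$ in increasing order, and consider only the members of $\cF(I)$ formed from admitted blocks. With $s$ blocks there is one member, and hence a winner. From then on, any three admitted machines lie in a common member.

Let $u$ be a winner, and admit the next block $B$. Suppose that $u$ ceases to be a winner, so that $j$ uses $u'\ne u$ in some member $Y\ni u$. Then $u'\in B$, since otherwise an earlier member containing $u$ and $u'$ would give a conflict with $Y$. Consider any member containing both $u$ and $B$. There $j$ cannot use $u$, because of $Y$. By the argument just given it uses a machine of $B$, and this must be $u'$, again because of $Y$. Finally, if $j$ used $u''\ne u'$ in any member containing $u'$, that member would conflict with one containing $u$, $u'$ and $u''$. So $u'$ is a winner, and the claim follows.

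Let $u_i$ be a winner of $\cF(I)$, where $I$ consists of the blocks of $u_1,\dots,u_{i-1}$. A state $S$ as in the lemma avoids $I$. If $A_S(j)\ne u_i$, a member of $\cF(I)$ containing both of these machines gives the conflict.
\end{proof}

\begin{theorem}\label{thm-lower}
$R(c)\ge2+e^{-(1+o(1))c^2}$, even for unit jobs.
\end{theorem}
\begin{proof}
Let $Z$ be the number of jobs that are not good. Since the partition is random, Lemma~\ref{lem-conflict} applies to any two block states specified by their block numbers. Thus $\E Z\le\eta k|\cF|^2$.

The lists of the good jobs have $(k-Z)t=gm-Zt$ entries in all. Divide the entries naming each machine into groups of $g$, leaving at most $g-1$ over. This produces at least $(m-Zt)/g=K(k/g-Z)$ groups, each involving $g$ distinct jobs.

Choose an independent, uniformly random block state $S$. Call a group active if its machine is the first listed machine in $S$ for all $g$ of its jobs. This requires $S$ to contain one particular block and avoid at most $gt$ others. Its probability is therefore at least $\zeta/K$, where
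\[
\zeta=\left(1-\frac s{N-gt}\right)^{gt}=\left(1-\frac1{K(1-1/g)}\right)^{g^2K}=e^{-(1+o(1))g^2}.
\]
No machine holds $g$ jobs. By Lemma~\ref{lem-list}, every active group therefore has a job with a conflict on $S$ and some member of $\cF$. A job belongs to at most one active group. Taking expectations and using Lemma~\ref{lem-conflict} again, we obtain
\[
\eta k|\cF|\ge\zeta\bigl(k/g-\eta k|\cF|^2\bigr).
\]
Hence $2\delta+4/(k+1)=\eta\ge\zeta/(2g|\cF|^2)=e^{-(1+o(1))c^2}$. The right side does not depend on $k$, and we let $k\to\infty$.
\end{proof}

\section{Conclusions and future work}

Path-independent load balancing changes character at makespan factor $2$. For each fixed factor strictly between $1$ and $2$, the best reassignment ratio is logarithmic in the number of machines. From factor $2$ on it is bounded, and for large $c$ it equals $2+e^{-(1+o(1))c^2}$.

Two quantitative gaps remain in our bounds. At the threshold we prove only $2<R(2)\le18$. Near factor $1$, the term that depends on $\eps$ lies between $2^{\Omega(1/\eps)}$ and $(2/\eps)^{O(1/\eps)}$. We have also kept the assumptions of~\cite{AYY}: identical machines, a fixed set of jobs, and states chosen without knowledge of the random bits. A natural next question is whether the threshold stays at $2$ when machines have different speeds.

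\begin{thebibliography}{99}\small
\bibitem{AKT} A.~Aamand, J.~B.~T. Knudsen, and M.~Thorup. Load balancing with dynamic set of balls and bins. \emph{STOC}, 2021. arXiv:2104.05093.
\bibitem{AYY} J.~Aspnes, Y.~R. Yang, and Y.~Yin. Path-independent load balancing with unreliable machines. arXiv, July 2006; \emph{SODA}, 2007.
\bibitem{BGHKRS} M.~Bavarian, B.~Ghazi, E.~Haramaty, P.~Kamath, R.~L. Rivest, and M.~Sudan. Optimality of correlated sampling strategies. \emph{Theory of Computing}, 2020. arXiv:1612.01041.
\bibitem{BKSS} M.~A. Bender, W.~Kuszmaul, E.~Shi, and R.~Silver. History-independent load balancing. arXiv:2602.11953, 2026.
\bibitem{BKPTW} A.~Berger, W.~Kuszmaul, A.~Polak, J.~Tidor, and N.~Wein. Memoryless worker-task assignment with polylogarithmic switching cost. \emph{ICALP}, 2022. arXiv:2008.10709.
\bibitem{BDJR} S.~Berndt, M.~A. Deppert, K.~Jansen, and L.~Rohwedder. Load balancing: The long road from theory to practice. arXiv:2107.13638, 2021.
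\bibitem{BJL} S.~Berndt, K.~Jansen, and A.~Lassota. Tightness of sensitivity and proximity bounds for integer linear programs. arXiv:2010.09255, 2020.
\bibitem{EW} F.~Eisenbrand and R.~Weismantel. Proximity results and faster algorithms for integer programming using the Steinitz lemma. \emph{ACM Trans. Algorithms}, 16(1), 2020.
\bibitem{GS} V.~S. Grinberg and S.~V. Sevast'yanov. Value of the Steinitz constant. \emph{Funct. Anal. Appl.}, 14:125--126, 1980.
\bibitem{Kus} W.~Kuszmaul. Strongly history-independent storage allocation: New upper and lower bounds. \emph{FOCS}, 2023.
\bibitem{MTZ} V.~Mirrokni, M.~Thorup, and M.~Zadimoghaddam. Consistent hashing with bounded loads. \emph{SODA}, 2018. arXiv:1608.01350.
\bibitem{SSS} P.~Sanders, N.~Sivadasan, and M.~Skutella. Online scheduling with bounded migration. \emph{Math. Oper. Res.}, 34(2):481--498, 2009.
\bibitem{Sri} A.~Srinivasan. Distributions on level-sets with applications to approximation algorithms. \emph{FOCS}, 2001.
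\bibitem{EPTAS} An EPTAS for makespan minimization on uniform machines. arXiv:2612.07761, 2026.
\bibitem{Mig} An exponential lower bound on the migration factor for online makespan scheduling. arXiv:2612.11324, 2026.
\end{thebibliography}

\appendix
\section{Proof of Theorem~\ref{thm-exp}}\label{app-exp}

\paragraph{The jobs.}
Put $Q=200d$, $h=850$ and $B=2550Q=3hQ$. There are four kinds of job.
\begin{itemize}
\item A \emph{chip} has a position $i\in\{0,\dots,d\}$. Its size is $50Q+2i$ if it is light and $51Q+2i$ if it is heavy.
\item A \emph{token} has size $40Q$ or $43Q$.
\item A \emph{blocker} has size $B+1-43Q$. There are $h$ blockers.
\item A \emph{host} has a type $i\in\{0,\dots,d\}$. Its pattern is $(i,i+1,i+1)$ if $i<d$ and $(d,d,d)$ if $i=d$. Its size is $B-193Q-2s_i$, where $s_i$ is the sum of the pattern. There are $N_i=3h2^i$ hosts of type $i<d$ and $N_d=h2^d$ of type $d$.
\end{itemize}
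A host is in \emph{heavy mode} if it shares its machine with three heavy chips, at the positions in its pattern, and a token of size $40Q$. \emph{Light mode} is the same with light chips and a token of size $43Q$. Both modes have load $B$. Let $k=900+\sum_iN_i=3400\cdot2^d-1650$, so that $k+1\le m$. We fix the numbers of chips and tokens by describing two schedules.

The first uses $k$ machines and has makespan $B+1$. Hosts of even type are in heavy mode and the others are in light mode. Each blocker has a token of size $43Q$. Fifty further machines each hold $51$ light chips of position $0$.

The second uses $k+1$ machines and has makespan $B$. Every host is in the opposite mode. Each blocker has a token of size $40Q$. Fifty-one further machines each hold $50$ heavy chips of position $0$.

Let $\Delta_i$ be the number of hosts of type $i$ in heavy mode in the first schedule, minus that number in the second. Then $\Delta_i=(-1)^iN_i$, so $\Delta_0=2550$ and
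\begin{equation}\label{eq-rec}
2\Delta_{i-1}+\Delta_i=0\quad(1\le i<d),\qquad2\Delta_{d-1}+3\Delta_d=0,\qquad\sum_i\Delta_i=h.
\end{equation}
These identities say that the schedules use equally many heavy chips at each position and equally many tokens of size $40Q$. They also use equally many chips at each position and equally many tokens overall. So they schedule the same jobs. We have $n\le5k$ and
\[
P=kB+h=(k+1)B-h(3Q-1).
\]

\paragraph{The modes are forced.}
All sizes are integers and $\eps(B+1)<1$. An algorithm with factor $1+\eps$ must therefore have makespan at most $B+1$ on $k$ machines and at most $B$ on $k+1$ machines. Consider any two such schedules. In both, the hosts and blockers all lie on distinct machines, and a blocker has room for at most one other job, which must be a token.

On $k$ machines, a machine without a blocker has even load, and hence load at most $B$. The value of $P$ then forces every blocker to have a token of size $43Q$, and every other machine to have load exactly $B$. On $k+1$ machines, a blocker's machine has load at most $B-(3Q-1)$. The value of $P$ now forces every blocker to have a token of size $40Q$, and again every other machine to have load exactly $B$.

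On a machine without a blocker, the terms $2i$ and $-2s_i$ sum to at most $102d<Q$ in absolute value. So they sum to zero. In particular, every chip of positive position lies with a host. The companions of a host have coefficients of $Q$ from $\{40,43,50,51\}$ that sum to $193$. There must be four of them, and the only possibilities are $51+51+51+40$ and $50+50+50+43$. The hosts and blockers thus account for all tokens.

The three positions at a host of type $i$ sum to $s_i$. Among integer triples with this sum, the pattern is the only one, up to order, that minimizes the sum of squares. The total of the squared positions over all hosts is the same as in the two schedules described above, where every host attains its minimum. Hence every host has its pattern and is in one of the two modes.

\paragraph{The cost.}
Define $\Delta_i$ for the present pair of schedules as before. Counting heavy chips of positive position and tokens of size $40Q$ gives~\eqref{eq-rec} again. Its recurrences express every $\Delta_i$ through $\Delta_0$ and give $\sum_i\Delta_i=\Delta_0/3$. The solution is therefore unique, and $|\Delta_i|=N_i$ for all $i$. So every host changes mode, which means that it or one of its companions moves. A single failure in a state of size $k+1$ thus moves at least $k-900$ jobs, while $r^*=n/(k+1)<5$. The ratio is at least $(k-900)/5\ge2^d$. \qed

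\end{document}
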